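# Which C\*-algebras satisfy the Blackadar–Handelman density conjecture?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackadar and Handelman conjectured in 1982 that the lower semicontinuous dimension functions on a C\*-algebra are dense among all dimension functions. A counterexample was recently announced. We determine exactly when density holds in two large classes. A unital exact C\*-algebra has density if and only if the limit traces are dense among the quasitraces of its ultrapower. A unital C\*-algebra of stable rank one has density if and only if its radius of comparison is finite. The conjecture fails even for simple unital AH algebras with a unique trace.

## 1. Introduction

Throughout, $A$ is a unital C\*-algebra. Let $W(A)\subseteq \mathrm{Cu}(A)$ be the Cuntz semigroups of $M_\infty(A)$ and $A\otimes\mathcal K$, and let $e=[1_A]$. A *dimension function* is an additive, order-preserving map $d\colon W(A)\to[0,\infty)$ with $d(e)=1$. These form a compact convex set $DF(A)$ under pointwise convergence.

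Let $QT(A)\supseteq T(A)$ be the sets of normalized 2-quasitraces and of tracial states. The lower semicontinuous dimension functions are the maps $d_\tau([a])=\lim_n\tau(a^{1/n})$, for $\tau\in QT(A)$ [BH]. Write $\hat x(\tau)=d_\tau(x)$. We assume $QT(A)\neq\emptyset$, since otherwise $DF(A)$ is empty too.

Say that $A$ **has density** if the $d_\tau$ are dense in $DF(A)$. Recall that $A$ has *finite radius of comparison* if there is $r$ such that $\hat x+r\le\hat y$ implies $x\le y$ in $W(A)$.

### Previous results

Blackadar and Handelman conjectured that density always holds, and proved it for commutative algebras [BH]. It was later proved

- for simple exact algebras with strict comparison, by Brown, Perera and Toms [BPT];
- when the radius of comparison is finite or $W(A)$ is almost unperforated, by De Silva [DS];
- from density of limit quasitraces on ultrapowers, by Antoine, Perera, Robert and Thiel [APRT2].

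In November 2026, Ma [Ma] announced a counterexample. The companion conjecture, that $DF(A)$ is a Choquet simplex, was settled in the preprints [Ma] and [LZ].

These results give sufficient conditions for density, and a counterexample. They leave the problem of deciding which algebras have density.

### New results

Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $A_\omega$ be the norm ultrapower. A *limit trace* on $A_\omega$ has the form $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ with $\tau_n\in T(A)$.

**Theorem A.** *Suppose $QT(A)=T(A)$, as holds when $A$ is exact [H]. The following are equivalent.*

1. *$A$ has density.*
2. *$\max_{d\in DF(A)}d(x)=\sup_\tau d_\tau(x)$ for every $x\in W(A)$.*
3. *The limit traces are dense in $QT(A_\omega)$ for pointwise convergence.*
4. *For all $m,q\in\mathbb N$ there is $k\ge1$ such that, for all classes $x,y$ of elements of $M_m(A)_+$,*
$$\hat x\le\hat y\ \Longrightarrow\ kq\,x\le kq\,y+ke.$$

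**Theorem B.** *If $A$ has stable rank one, then $A$ has density if and only if it has finite radius of comparison.*

**Theorem C.** *For every $A$, exactly one of the following holds.*

- **(P)** *There are $\delta>0$ and $C\in\mathbb N$ such that every $x\in W(A)$ with $\hat x\le\delta$ satisfies $x\le Ce$.*
- **(S)** *There are $d\in DF(A)$ and $a_j\in A_+$ with $d([a_j])=1$ and $\sup_\tau d_\tau([a_j])\le2^{-j}$ for all $j$.*

*In particular, density implies* (P). *If $QT(A)$ has finitely many extreme points, then density is equivalent to* (P).

**Corollary D.** *Condition* (S) *holds, and so density fails, for*

1. *a simple unital AH algebra with a unique quasitrace;*
2. *a simple unital AH algebra of stable rank one.*

In the theorems, neither simplicity nor separability is assumed. The new content of Theorems A and B is the *necessity* of the stated conditions. Sufficiency is essentially due to [APRT2] and [DS], and we include the short proofs. We claim no priority for the existence of a counterexample. We have not compared our examples with Ma's construction, whose announcement does not mention simplicity. We do not know whether Theorem A extends, with limit quasitraces, to algebras having non-additive quasitraces.

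### Method

We follow Robert's paper [R1]. There, inequalities between traces are converted into explicit comparisons by separation and regularization, and successive pieces are then summed into a single element.

We use Robert's comparison theorem to build positive maps that produce, for $0\le g\le1$, elements whose traces are bounded by those of $rg$, for a fixed $r<1$. If (3) fails, these maps yield increasingly severe failures of comparison, each using only a small part of the unit. Summing them gives one Cuntz class that violates (2).

## 2. Preliminaries

"Quasitrace" means bounded 2-quasitrace. We use the elementary theory of Cuntz comparison freely (see [GP]), together with the following facts.

**(F1)** [BH; H, Lemma 3.5]. Quasitraces are monotone, norm continuous and linear on commutative subalgebras, and they extend to matrix algebras. A quasitrace vanishing on a closed ideal descends to the quotient. For $a,b\ge0$,
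$$\sigma(a+b)^{1/2}\le\sigma(a)^{1/2}+\sigma(b)^{1/2}.$$
Each $d_\tau$ extends to $\mathrm{Cu}(A)$ and preserves suprema of increasing sequences.

**(F2)** [Rø, Proposition 4.1]. For $d\in DF(A)$, the regularization $\bar d([a])=\sup_{\varepsilon>0}d([(a-\varepsilon)_+])$ equals $d_\tau$ for some $\tau\in QT(A)$, and $\bar d\le d$.

**(F3)** [BR, Lemma 2.8]. If $x,y\in W(A)$ and $d(x)<d(y)$ for all $d\in DF(A)$, then $nx+z\le ny+z$ for some $n\ge1$ and $z\in W(A)$.

**(F4)** For $a,b\in A_+$, write $a\preceq b$ if $a=\sum_i y_iy_i^*$ and $\sum_i y_i^*y_i\le b$, with both series norm convergent. This relation is transitive [CP]. By Robert's theorem [R1, Theorem 1(i)], if $\tau(a)\le\tau(b)$ for all lower semicontinuous traces $\tau\colon A_+\to[0,\infty]$, then $(a-\varepsilon)_+\preceq b$ for every $\varepsilon>0$.

The first lemma is a standard consequence of separation; compare [DS].

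**Lemma 1.** *Let $x,y\in W(A)$ and $t>0$.*

*(a) If $d(x)<d(y)+t$ for all $d\in DF(A)$, then $kx\le ky+le$ for some integers $k\ge1$, $l\ge0$ with $l/k<t$.*

*(b) If $\widehat{[a]}\le\hat y$, then the conclusion of (a) holds for $x=[(a-\varepsilon)_+]$, for every $\varepsilon>0$.*

*(c) $A$ has density if and only if $\hat x\le\hat y$ always implies $d(x)\le d(y)$ for all $d\in DF(A)$.*

*Proof.* (a) By compactness, choose positive integers $p,q$ with $\max_d(d(x)-d(y))<p/q<t$. By (F3), $nqx+z\le nqy+npe+z$ for some $n$ and $z$. Choose $M$ with $z\le Me$. Iterating $j$ times, as in [R1, Lemma 2], gives
$$jnq\,x\le jnq\,y+(jnp+M)e.$$
Take $j$ large.

(b) By (F2), $d(x)\le\bar d([a])\le\bar d(y)\le d(y)$ for all $d$. Apply (a).

(c) Necessity is clear. If $d_0$ is outside the closure of the convex set $\{d_\tau\}$, then a real linear combination of evaluations strictly separates it from that set. Perturb the coefficients and the separating constant to rationals, and absorb the constant using $d(e)=1$. Clearing denominators gives $x,y$ with $\hat x\le\hat y$ and $d_0(x)>d_0(y)$. ∎

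The next lemma is due to Liu and Zhang [LZ, Theorem B]. We give a short proof.

**Lemma 2.** *If $x\in\mathrm{Cu}(A)$ and $x\le me$, then $x\in W(A)$.*

*Proof.* Write $x=[a]$ and $\varepsilon_n=2^{-n}$. Choose $v_n$ with $v_n^*v_n=(a-\varepsilon_n)_+$ and $b_n:=v_nv_n^*\in M_m(A)$. Let $v_n=w_n|v_n|$ be the polar decomposition. The element
$$s=\big(w_{n+1}(a-\varepsilon_n)_+^{1/4}\big)\big(w_n(a-\varepsilon_n)_+^{1/4}\big)^*\in M_m(A)$$
satisfies $s^*s=b_n$ and $ss^*=(b_{n+1}-\varepsilon_{n+1})_+$.

In $M_{2m}(A)$, the element $s\oplus0$ is a nilpotent times a unitary, hence a limit of invertibles. So $s^*s\oplus0$ and $ss^*\oplus0$ are approximately unitarily equivalent. We can therefore choose unitary conjugates $c_n$ of $b_n\oplus0$ with $\|c_{n+1}-c_n\|<\varepsilon_n$.

Let $c=\lim c_n$. Since $[c_n]\le x$, we have $[c]\le x$. Since $\|c-c_n\|<2\varepsilon_n$, we have $[(a-3\varepsilon_n)_+]=[(c_n-2\varepsilon_n)_+]\le[c]$. Thus $x=[c]$. ∎

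To pass from traces to Cuntz classes, define for $v\in A_+$ and $K\in\mathbb N$
$$S_K(v)=\sum_{i=1}^K[(v-i/K)_+].$$
Note that $S_K(v)\le Ke$ regardless of the norm of $v$.

**Lemma 3.**

*(a) If $0\le v\le w$, then $S_K(v)\le S_K(w)$.*

*(b) For $\tau\in QT(A)$ we have $d_\tau(S_K(v))\le K\tau(v)$. If $\|v\|\le1$, then also $K\tau(v)\le d_\tau(S_K(v))+1$.*

*(c) Let $v_n\in A$ be positive contractions with $kS_K(v_n)\le le$ for $\omega$-almost all $n$, and let $v=(v_n)$. Then $\rho(v)\le(l/k+1)/K$ for all $\rho\in QT(A_\omega)$.*

*Proof.* (a) Multiply $v-t\le(w-t)_+$ on both sides by $(v-t)_+$. This gives $(v-t)_+^3\le(v-t)_+(w-t)_+(v-t)_+$, so $[(v-t)_+]\le[(w-t)_+]$.

(b) The number of $i\in\{1,\dots,K\}$ with $i/K<t$ is at most $Kt$, and is at least $Kt-1$ when $t\le1$. Integrate against the spectral measure of $v$ determined by $\tau$.

(c) Let $c_n$ be the direct sum of $k$ copies of $\bigoplus_i(v_n-i/K)_+$. For $\omega$-almost all $n$, we have $(c_n-1/n)_+=z_n^*z_n$ for a matrix $z_n$ with $l$ rows. The $z_n$ are contractions, so $kS_K(v)\le le$ in $W(A_\omega)$. Apply (b) in $A_\omega$. ∎

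## 3. Proof of Theorem C

For $k\ge1$, consider the statement

$(*_k)$ Every $a\in A_+$ with $\widehat{[a]}\le2^{-k}$ satisfies $k[a]\le(k-1)e$.

**Suppose some $(*_k)$ holds.** Put $\delta=2^{-k}/k$. Let $x=[b]\in W(A)$ satisfy $\hat x\le\delta$ and $x\le Ne$, where $N\ge k$. We claim that $x\le(N-1)e$.

Given $\varepsilon>0$, write $(b-\varepsilon)_+=v^*v=\sum_{i=1}^Nv_i^*v_i$, where $v$ is a matrix with rows $v_1,\dots,v_N$. Then $v_iv_i^*\in A_+$ and $[v_iv_i^*]=[v_i^*v_i]\le x$. So $a=\sum_{i=1}^kv_iv_i^*$ satisfies $\widehat{[a]}\le k\delta=2^{-k}$. Hence
$$[(b-\varepsilon)_+]\le\sum_{i=1}^N[v_iv_i^*]\le k[a]+(N-k)e\le(N-1)e.$$
Letting $\varepsilon\to0$ proves the claim. Descending on $N$ gives (P) with $C=k$.

**Suppose every $(*_k)$ fails.** Choose positive contractions $c_k\in A$ with $\widehat{[c_k]}\le2^{-k}$ and $k[c_k]\not\le(k-1)e$. Put $a_j=\sum_{k>j}2^{-k}c_k$. Subadditivity and lower semicontinuity give $\widehat{[a_j]}\le2^{-j}$.

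If $d([a_j])<1$ for all $d$, then Lemma 1(a) gives $k[a_j]\le(k-1)e$ for some $k$. Since $[a_j]\le e$, the same holds for all larger $k$. This is impossible, because $[c_k]\le[a_j]$ for $k>j$. So the compact sets $\{d:d([a_j])=1\}$ are nonempty. They decrease with $j$, and any point in their intersection gives (S).

**The alternatives are exclusive.** Under (P),
$$\hat x\le\delta/n\ \Longrightarrow\ nx\le Ce\ \Longrightarrow\ d(x)\le C/n\quad\text{for all }d\in DF(A).\tag{3.1}$$
This excludes (S). Also, (S) contradicts both density and condition (2) of Theorem A, so each of these implies (P).

**Finitely many extreme quasitraces.** Assume (P), and let $a\in M_m(A)_+$. Let $t_\varepsilon\ge0$ be continuous and nonzero exactly on $(0,2\varepsilon)$. Then
$$[a]\le[(a-\varepsilon)_+]+[t_\varepsilon(a)].$$
The number $d_\tau([t_\varepsilon(a)])$ is the spectral measure of $(0,2\varepsilon)$, so it tends to $0$ with $\varepsilon$. The convergence is uniform in $\tau$, since there are finitely many extreme points. By (3.1), $d([t_\varepsilon(a)])\to0$ for every $d$. Thus $d=\bar d$ for every $d$, and density holds. ∎

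## 4. Proof of Theorem A

Assume $QT(A)=T(A)$. The implication (1)⇒(2) is clear, and (4)⇒(1) follows from Lemma 1(c).

### 4.1. Proof of (3)⇒(4)

Suppose (4) fails for $m,q$. Choose $a_n,b_n\in M_m(A)_+$ with $\widehat{[a_n]}\le\widehat{[b_n]}$ and $n!\,q[a_n]\not\le n!\,q[b_n]+n!\,e$.

Let $f_i$ be $0$ on $[0,2^{-i-1}]$, $1$ on $[2^{-i},\infty)$, and linear in between. For $i=i(n)$ large, $s_n=f_i(a_n)$ satisfies
$$n!\,q\,[(s_n-\tfrac12)_+]\not\le n!\,q\,[b_n]+n!\,e.\tag{4.1}$$
Put $s_n'=f_{i+1}(a_n)$, so that $s_n's_n=s_n$. The continuous functions $\tau\mapsto\tau(f_j(b_n))$ increase to $d_\tau([b_n])\ge\tau(s_n')$. By compactness, some $t_n=f_j(b_n)$ satisfies $\tau(s_n')<\tau(t_n)+1/n$ for all $\tau\in T(A)$.

Let $s,s',t\in M_m(A_\omega)$ be the corresponding elements. By (3), every $\sigma\in QT(A_\omega)$ satisfies
$$d_\sigma([s])\le\sigma(s')\le\sigma(t)\le d_\sigma([t]).$$
Lemma 1(b) gives $k[(s-\frac14)_+]\le k[t]+le$ with $l/k<1/q$. Lift a matrix that implements this comparison with norm error less than $1/4$. Then, for $\omega$-almost all $n$,
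$$k[(s_n-\tfrac12)_+]\le k[b_n]+le.$$
For $n\ge k$, multiplying by $n!\,q/k$ contradicts (4.1). ∎

### 4.2. Making an obstruction small in one trace

**Lemma 4.** *Let $0<r<r'$. Let $v_n\in A$ be positive contractions with $\tau'(v_n)\le r$ for all $n$ and all $\tau'\in T(A)$. Suppose $\sigma((v_n))>r'$ for some $\sigma\in QT(A_\omega)$. Then, for each $\tau\in T(A)$, there are $0\le w_n\le v_n$ and $\rho\in QT(A_\omega)$ with*
$$\lim_\omega\tau(w_n)=0,\qquad\rho((w_n))>r'.$$

*Proof.* Put $B=A_\omega$ and $v=(v_n)$. Consider the closed ideal
$$J=\{(x_n)\in B:\lim_\omega\tau(x_n^*x_n)=0\}.$$
Let $(q_\lambda)$ be an approximate unit of $J$, consisting of positive contractions and quasicentral in $B$. Let $\mathcal U$ be an ultrafilter on its index set containing all tails.

The ultrapower $B_{\mathcal U}$ carries the quasitrace $\tilde\sigma((x_\lambda))=\lim_{\mathcal U}\sigma(x_\lambda)$. The element $q=(q_\lambda)$ commutes with $B$, and $qx=x$ for $x\in J$. Therefore
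$$\sigma_1(x)=\tilde\sigma(qx),\qquad\sigma_2(x)=\tilde\sigma((1-q)x)$$
are quasitraces on $B$, with $\sigma=\sigma_1+\sigma_2$ and $\sigma_2|_J=0$.

We claim that $\sigma_2(v)\le r\sigma_2(1)$. Let $N=\pi_\tau(A)''$. By Kaplansky's density theorem, $B/J$ is the tracial ultrapower of $N$. So $\sigma_2$ induces a quasitrace on the finite von Neumann algebra $\ell^\infty(N)$, with value $\sigma_2(v)$ at $\bar v=(\pi_\tau(v_n))$.

Every tracial state of $N$ gives one of $A$, so the centre-valued trace of $\bar v$ is at most $r$. The commuting projections $p_i=1_{(i/K,\infty)}(\bar v)$, for $1\le i\le K$, satisfy
$$\sum_ip_i\le K\bar v\le1+\sum_ip_i.$$
By comparison of projections, $\bigoplus_ip_i$ is subequivalent to the identity matrix of size $\lceil Kr\rceil$. Hence $K\sigma_2(v)\le(1+\lceil Kr\rceil)\sigma_2(1)$. Letting $K\to\infty$ proves the claim.

It follows that
$$\sigma_1(v)>r'-r\sigma_2(1)\ge r'\sigma_1(1).$$
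So $\sigma_1\ne0$, and $\rho=\sigma_1/\sigma_1(1)$ satisfies $\rho(v)>r'$. Since $\sigma$ and $\sigma_1$ agree on $J$,
$$\sigma_1(v)=\lim_{\mathcal U}\sigma(v^{1/2}q_\lambda v^{1/2})=\lim_{\mathcal U}\sigma_1(v^{1/2}q_\lambda v^{1/2}).$$
Choose $\lambda$ with $\rho(v^{1/2}q_\lambda v^{1/2})>r'$. Lift $q_\lambda$ to positive contractions $q_{\lambda,n}$, and put $w_n=v_n^{1/2}q_{\lambda,n}v_n^{1/2}$. Then $(w_n)\in J$, so $\lim_\omega\tau(w_n)=0$. ∎

### 4.3. Proof of (2)⇒(3)

Assume (2). Let $L$ be the closure of the set of limit traces; it is compact and convex. Suppose that $\sigma\in QT(A_\omega)\setminus L$.

**Step 1: explicit comparisons.** We show that, after possibly replacing $A$ by $M_3(A)$ and $\sigma$ by its normalized extension, there are $0<r<1$ and $y_{n,i}\in A$ with
$$u_n:=\sum_iy_{n,i}y_{n,i}^*\le1,\qquad\sum_iy_{n,i}^*y_{n,i}\le r1,\qquad\sigma(u)>r,\tag{4.2}$$
where $u=(u_n)$. Moreover, one of the following holds:

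- (I) $\sigma$ is a trace;
- (II) the index $i$ takes only nine values.

Both (2) and the hypothesis $QT=T$ pass to $M_3(A)$, so the replacement is harmless.

*Suppose $\sigma$ is a trace.* Hahn–Banach separation and an affine rescaling give positive contractions $h_n$ and a number $r$ such that $h=(h_n)$ satisfies
$$\max_{\rho\in L}\rho(h)<r<\sigma(h).$$
Choosing traces that maximize $\tau(h_n)$ shows that $\max_\tau\tau(h_n)\le r$ for $\omega$-almost all $n$. Set the other $h_n$ to zero.

Then $\tau(h_n)\le\tau(r1)$ for every lower semicontinuous extended trace $\tau$. Indeed, either $\tau(1)=\infty$ or $\tau$ is a multiple of a tracial state. By (F4), $u_n=(h_n-1/n)_+\preceq r1$. This gives (4.2).

*Suppose $\sigma$ is not a trace.* Then it is not additive on positive elements. So there are positive $h_1,h_2,h_3\in A_\omega$ with sum $1$ and $\sum_i\sigma(h_i)\ne1$. Lift them to positive $h_{i,n}\in A$ with sum $1$.

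If $\sum_i\sigma(h_i)>1$, put $r=1/3$. Otherwise replace each $h_{i,n}$ by $1-h_{i,n}$ and put $r=2/3$. In both cases,
$$\sum_ih_{i,n}=3r1,\qquad\tfrac13\sum_i\sigma(h_i)>r.$$
The nine elements $3^{-1/2}h_{i,n}^{1/2}\otimes e_{ij}\in M_3(A)$ give (4.2), with $u_n=\mathrm{diag}(h_{1,n},h_{2,n},h_{3,n})$.

In either case, define positive linear maps
$$\Psi_n(g)=\sum_iy_{n,i}\,g\,y_{n,i}^*,\qquad\Psi(g)=(\Psi_n(g))_n\in A_\omega.$$
Then $\Psi_n(1)=u_n$. Using the elements $y_{n,i}g^{1/2}$, we see that
$$\Psi_n(g)\preceq rg\qquad(g\in A_+).\tag{4.3}$$

**Step 2: a single trace controls $\Psi$.** We show that there are $M>0$ and $\tau\in T(A)$ with
$$\sigma(\Psi(b))\le M\tau(b)\qquad(b\in A,\ 0\le b\le1).\tag{4.4}$$

In case (II), take $\tau=\sigma|_A$, which is a trace by hypothesis. Each $y_i=(y_{n,i})_n$ is a contraction, so
$$\sigma(y_iby_i^*)=\sigma(b^{1/2}y_i^*y_ib^{1/2})\le\tau(b).$$
By (F1), (4.4) holds with $M=81$.

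In case (I), use (P), which follows from (2) by Section 3. Let $\delta,C$ be its constants, and put $M=2(C+1)/\delta$. Given $b$, let $t=\max_{\tau'\in T(A)}\tau'(b)$.

If $Kt\le\delta$, then (4.3) and Lemma 3(b) give $\widehat{S_K(\Psi_n(b))}\le\delta$. Thus $S_K(\Psi_n(b))\le Ce$ for all $n$, and Lemma 3(c) gives
$$\sigma(\Psi(b))\le(C+1)/K.$$
It follows that $\sigma(\Psi(b))\le Mt$. For $0<t\le\delta$, take $K=\lfloor\delta/t\rfloor$. For $t=0$, let $K\to\infty$. For $t>\delta$, use $\sigma(\Psi(b))\le1$.

The function $(b,\tau')\mapsto M\tau'(b)-\sigma(\Psi(b))$ is affine in each variable and continuous in $\tau'$. For each $b$, its maximum over the compact convex set $T(A)$ is nonnegative. The minimax theorem gives a single $\tau$ satisfying (4.4).

Now fix $r'$ with $r<r'<\sigma(u)$. Since $u=\Psi(b)+\Psi(1-b)$, (F1) and (4.4) give
$$\sigma(\Psi(1-b))^{1/2}\ge\sigma(u)^{1/2}-(M\tau(b))^{1/2}.$$
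So there is $\theta>0$ such that
$$0\le b\le1,\ \ \tau(b)<\theta\quad\Longrightarrow\quad\sigma(\Psi(1-b))>r'.\tag{4.5}$$

**Step 3: the induction.** Choose positive integers $K,R$ with $Kr<R\le Kr'-1$. We construct $a_k,b_k\in A_+$, for $k\ge1$, such that

- (i) $\tau'(a_k)=r\tau'(b_k)$ for all $\tau'\in T(A)$;
- (ii) $b_1+\dots+b_k\le1$ and $\tau(b_1+\dots+b_k)<\theta$;
- (iii) $kS_K(a_k)\not\le kRe$.

Suppose the earlier terms have been chosen. Let $b=\sum_{j<k}b_j$, which is $0$ when $k=1$. By (4.3) and (4.5), the elements $v_n=\Psi_n(1-b)$ satisfy the hypotheses of Lemma 4. Let $w_n$ and $\rho$ be given by that lemma for the trace $\tau$.

If $kS_K(w_n)\le kRe$ held for $\omega$-almost all $n$, then Lemma 3(c) would give $\rho((w_n))\le(R+1)/K\le r'$, which is false. So we can choose $n$ with
$$kS_K(w_n)\not\le kRe,\qquad\tau(w_n)<r(\theta-\tau(b)).$$
Put $a_k=w_n$. Then (iii) holds, and
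$$a_k\le\Psi_n(1-b)\preceq r(1-b).$$
By transitivity, $a_k=\sum_iz_iz_i^*$ with $\sum_iz_i^*z_i\le r(1-b)$. The element $b_k=r^{-1}\sum_iz_i^*z_i$ satisfies (i) and (ii).

**Step 4: summation.** Let $s_k=a_1+\dots+a_k$. By (i) and (ii), $\tau'(s_k)\le r$ for every $\tau'\in T(A)$.

The classes $S_K(s_k)$ increase by Lemma 3(a), and they are bounded by $Ke$. By Lemma 2, their supremum $x$ lies in $W(A)$. Since $QT(A)=T(A)$, Lemma 3(b) gives $\hat x\le Kr$.

By (2), $d(x)\le Kr<R$ for every $d\in DF(A)$. Lemma 1(a), with $y=0$, gives $kx\le kRe$ for some $k$. But $S_K(a_k)\le S_K(s_k)\le x$, which contradicts (iii). This proves Theorem A. ∎

## 5. Proof of Theorem B

Suppose the radius of comparison is finite. Then there is an integer $R$ such that $\hat x\le\hat y$ implies $nx\le ny+Re$ for all $n$. Density follows from Lemma 1(c).

For the converse we use three published facts. Here $\ll$ denotes the way-below relation.

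- **Almost algebraic order** [RW, Lemma 7.1]. If $x'\ll x\le z$ in $\mathrm{Cu}(A)$, there is $c$ with $x'+c\le z\le x+c$.
- **Weak cancellation** [RW, Theorem 4.3]. In stable rank one, $x+z\ll y+z$ implies $x\le y$. In particular, multiples of $e$ cancel from inequalities.
- **Infima** [APRT1, Section 3]. For a separable algebra of stable rank one, any two Cuntz classes have an infimum, and $(x\wedge y)+z=(x+z)\wedge(y+z)$.

Suppose $A$ has stable rank one and density. By Theorem C it satisfies (P), say with constants $\delta,C$. Let $x,y\in W(A)$ satisfy $\hat x+C+1\le\hat y$. We show that $x\le y$.

Fix $x'\ll x$ and $N$ with $x\le Ne$. Choose $c$ with
$$x'+c\le Ne\le x+c.$$
By Lemma 2, $c\in W(A)$. Put $u=(N+C)e$ and $v=y+c$. Then $\hat v\ge N+C+1$, so (F2) gives $d(u+e)\le d(v)$ for all $d$. By Lemma 1(a), $k(u+e)\le kv+le$ for some $l<k$. Cancelling gives
$$ku\le kv.$$

Choose a separable unital subalgebra $A_0\subseteq A$ of stable rank one that contains the entries of a representative of $v$ and of a sequence of matrices implementing this inequality. In $\mathrm{Cu}(A_0)$, let $z=u\wedge v$. Choose $n>k$ with $k(N+C)/n\le\delta$. Since $jv\ge k\lfloor j/k\rfloor u$, distributivity gives
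$$nz=\bigwedge_{j=0}^n\big((n-j)u+jv\big)\ge(n-k)u.$$
As $u$ is compact, there is $z'\ll z$ with $(n-k)u\le nz'$. Choose $w$ with $z'+w\le u\le z+w$.

Now map these classes into $\mathrm{Cu}(A)$. We have $w\in W(A)$ by Lemma 2, and
$$\hat w\le\hat u-\widehat{z'}\le\frac kn(N+C)\le\delta.$$
By (P), $w\le Ce$. Therefore
$$(N+C)e=u\le z+w\le y+c+Ce.$$
Cancelling $Ce$ gives $x'+c\le Ne\ll Ne\le y+c$. Weak cancellation gives $x'\le y$. Since $x'\ll x$ was arbitrary, $x\le y$. ∎

## 6. Proof of Corollary D

**(1)** Robert [R2, Theorem 1.4] constructed a simple unital AH algebra $A$ with a unique tracial state $\tau$ and the following property. For every $m$ there is a contraction $a_m$ with $\tau(a_m)=0$ whose distance from every sum of $m$ commutators is at least $1$. As $A$ is exact, $\tau$ is its only normalized quasitrace.

The element $a=(a_m)\in A_\omega$ lies outside the closed span of the commutators. So some bounded tracial functional is nonzero at $a$. By Jordan decomposition, so is some tracial state of $A_\omega$. The unique limit trace vanishes at $a$, so condition (3) of Theorem A fails. Hence density fails, and Theorem C gives (S).

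**(2)** We use Villadsen's construction [V] with an infinite-dimensional base. Put
$$X_1=(S^2)^{\mathbb N},\quad n_i=2^{i+1},\quad X_{i+1}=X_i^{n_i},\quad r_1=1,\quad r_{i+1}=(n_i+1)r_i.$$
Let $A$ be the limit of the algebras $M_{r_i}(C(X_i))$ under the maps
$$f\mapsto\mathrm{diag}(f\circ\pi_1,\dots,f\circ\pi_{n_i},f(z_i)),$$
where the $\pi_t$ are the coordinate projections. Choose the points $z_j\in X_j$ so that, for each $i$, the coordinates in $X_i$ of the points $z_j$, $j\ge i$, are dense in $X_i$. Every nonzero element of a stage then has a nowhere vanishing image at a later stage, so $A$ is simple. Simple unital AH algebras with diagonal connecting maps have stable rank one [EHT].

Suppose (P) holds with constants $\delta,C$. Choose $i$ with $1/r_i\le\delta$, and an integer $D>2Cr_i$. Let $\xi$ be the line bundle on $X_i$ given by the tensor product of the Hopf bundles on $D$ distinct sphere factors. Then $c_1(\xi)^D\ne0$ and $c_1(\xi)^{D+1}=0$. The projection corresponding to $\xi$ has value $1/r_i$ under every normalized quasitrace, so its class is at most $Ce$.

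This subequivalence of projections already holds at some stage $j>i$. There the image of $\xi$ contains $\bigoplus_{t=1}^s\pi_t^*\xi$, where the $\pi_t\colon X_j=X_i^s\to X_i$ are the coordinate projections and
$$s=n_i\cdots n_{j-1}\ge\frac{r_j}{2r_i}.$$
The complement of this sum in the trivial bundle of rank $Cr_j$ has total Chern class $\prod_t(1+\pi_t^*c_1(\xi))^{-1}$. Its $Ds$-th Chern class is therefore $\pm\prod_t\pi_t^*c_1(\xi)^D$, which is nonzero. Thus $Ds\le Cr_j\le2Cr_is$, contradicting the choice of $D$. So (P) fails, and (S) holds. ∎

**Remark.** The crossed product by a minimal homeomorphism of an infinite compact metrizable space has stable rank one [AL]. According to the preprint [O], its radius of comparison is half the mean dimension, including when the latter is infinite. Granting that result, Theorem B shows that such a crossed product has density exactly when the mean dimension is finite. Nothing above depends on [O].

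## References

[AL] M. Alboiu, J. Lutley, *The stable rank of diagonal ASH algebras and crossed products by minimal homeomorphisms*, Münster J. Math. 15 (2022).

[APRT1] R. Antoine, F. Perera, L. Robert, H. Thiel, *C\*-algebras of stable rank one and their Cuntz semigroups*, Duke Math. J. 171 (2022).

[APRT2] R. Antoine, F. Perera, L. Robert, H. Thiel, *Traces on ultrapowers of C\*-algebras*, J. Funct. Anal. 286 (2024), 110341.

[BH] B. Blackadar, D. Handelman, *Dimension functions and traces on C\*-algebras*, J. Funct. Anal. 45 (1982).

[BPT] N. Brown, F. Perera, A. Toms, *The Cuntz semigroup, the Elliott conjecture, and dimension functions on C\*-algebras*, J. reine angew. Math. 621 (2008).

[BR] B. Blackadar, M. Rørdam, *Extending states on preordered semigroups and the existence of quasitraces on C\*-algebras*, J. Algebra 152 (1992).

[CP] J. Cuntz, G. K. Pedersen, *Equivalence and traces on C\*-algebras*, J. Funct. Anal. 33 (1979).

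[DS] K. De Silva, *A note on two conjectures on dimension functions of C\*-algebras*, arXiv:1601.03475.

[EHT] G. Elliott, T. Ho, A. Toms, *A class of simple C\*-algebras with stable rank one*, J. Funct. Anal. 256 (2009).

[GP] E. Gardella, F. Perera, *The modern theory of Cuntz semigroups of C\*-algebras*, arXiv:2212.02290.

[H] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

[LZ] Z. Liu, T. Zhang, *The space of dimension functions on a C\*-algebra*, arXiv:2611.12518.

[Ma] Ma Yicen, *The approximation property without the bounded approximation property in a separable Banach space and its dual*, arXiv:2611.07930.

[O] OpenAI, *Radius of comparison equals half the mean dimension*, preprint, September 2026.

[R1] L. Robert, *On the comparison of positive elements of a C\*-algebra by lower semicontinuous traces*, arXiv:0806.1570.

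[R2] L. Robert, *Nuclear dimension and sums of commutators*, Indiana Univ. Math. J. 64 (2015).

[Rø] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992).

[RW] M. Rørdam, W. Winter, *The Jiang–Su algebra revisited*, J. reine angew. Math. 642 (2010).

[V] J. Villadsen, *Simple C\*-algebras with perforation*, J. Funct. Anal. 154 (1998).
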